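\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
 \newtheorem{thm}{Theorem}[section]
 \newtheorem{lem}{Lemma}[section]
 \newtheorem{cor}{Corollary}[section]
 \newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
 \newtheorem{defn}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sd}{\mathcal{S}_{d}}
\newcommand{\Sac}{\mathcal{S}_{ac}}
\newcommand{\Sloc}{\mathcal{S}_{loc}}
\newcommand{\Lloc}{\mathcal{L}_{loc}}
\newcommand{\US}{\mathcal{US}_{loc}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\setlength{\baselineskip}{15pt}

\title[Sharp thresholds for convolution roots]{Sharp thresholds for convolution roots of subexponential densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

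{\small
{\bf Abstract}. We determine all the ways in which the convolution powers of a distribution can enter three classes: the locally subexponential distributions, the uniformly locally subexponential distributions, and the distributions with subexponential densities. The powers never leave a class they have entered, and every ordered triple of entrance times occurs. Under a finite moment of order $\alpha$, the first entrance time is either infinite or at most $1+\lceil 1/(2\alpha)\rceil$, and this bound is attained for every $\alpha>0$. The same sharp bound holds in the Embrechts--Goldie problem for convolution equivalent distributions.}

\medskip

{\bf Key words or phrases:} subexponential densities, local subexponentiality, convolution roots, spectral synthesis

{\bf Mathematics Subject Classification}: 60E05, 60G50, 43A45

\section{Introduction and main results}

Throughout, $\R_+=[0,\infty)$, $\N=\{1,2,\dots\}$, $\Z_+=\N\cup\{0\}$ and $I_x=(x,x+1]$. We write $\lambda$ for Lebesgue measure and $\delta_a$ for the unit mass at $a$. Integrable functions on $\R$ and summable sequences on $\Z$ are identified with the measures they define. All convolutions are denoted by $*$, and $\eta^{0*}=\delta_0$. We put $e(t)=e^{2\pi it}$ and $\widehat\eta(t)=\int e(xt)\eta(dx)$. The relation $f\sim g$ means $f(x)/g(x)\to1$ as $x\to\infty$, and ``near infinity'' means on some half line $[x_0,\infty)$. The letter $C$ denotes constants whose value may change. The question studied here is which convolution powers of a distribution can belong to the following classes.

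\begin{defn}
(i) ${\bf L}$ consists of the nonnegative, measurable, eventually positive functions $g$ on $\R$ with $g(x+a)\sim g(x)$ for every $a\in\R$.

(ii) $\Sd$ consists of the probability densities $g\in{\bf L}$ with $g*g\sim2g$, and $\Sac$ of the distributions having a density in $\Sd$.

(iii) $\Lloc$ consists of the distributions $\rho$ on $\R$ with $\rho((x,x+c])\in{\bf L}$ for all $c>0$. Such a $\rho$ is in $\Sloc$ if also $\rho^{2*}((x,x+c])\sim2\rho((x,x+c])$ for all $c>0$.

(iv) $\US$ consists of those $\rho\in\Sloc$ for which some $p\in\Sd$ satisfies $c^{-1}\rho((x-c,x])\sim p(x)$ uniformly in $c\in(0,1]$.
\end{defn}

For background on subexponential densities and local subexponentiality, see Chover et al.\ \cite{cnw}, Asmussen et al.\ \cite{afk} and Foss et al.\ \cite{fkz}. The notation is that of Watanabe and Yamamuro \cite{wy17}.

\begin{defn}
For a distribution $\mu$ on $\R$, let $N_1(\mu)$, $N_2(\mu)$, $N_3(\mu)$ be the least $n\in\N$ such that $\mu^{n*}$ lies in $\Sloc$, $\US$, $\Sac$, respectively, or $\infty$ if there is no such $n$. The triple $(N_1(\mu),N_2(\mu),N_3(\mu))$ is the {\it type} of $\mu$.
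\end{defn}

The type decides the membership of every convolution power.

\begin{prop}\label{p1}
Let $\mu$ be a distribution on $\R$.

(i) $N_1(\mu)\le N_2(\mu)\le N_3(\mu)$.

(ii) If $\mu^{n*}$ lies in one of the classes $\Sloc$, $\US$, $\Sac$, then $\mu^{m*}$ lies in the same class for all $m\ge n$.

(iii) If $m<N_1(\mu)<\infty$, then $\mu^{m*}\notin\Lloc$.
\end{prop}

Theorem 1.1 of \cite{wy17} says that the type $(1,2,2)$ occurs. Watanabe \cite{w19} later found a distribution with $N_1(\mu)=2$, and thereby disproved a conjecture of Embrechts and Goldie. He also showed that $N_1(\mu)\in\{1,\infty\}$ if $\widehat\mu$ has no real zero and the left tail of $\mu$ is exponentially small. Conditions of monotonicity type for closure under roots are given in \cite{w19} and by Matsui \cite{m}. We know of no earlier example with $2<N_1(\mu)<\infty$, and of no earlier bound for $N_1(\mu)$ in terms of moments. Our main result lists all possible types under each moment condition, leaving aside the trivial type $(\infty,\infty,\infty)$.

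\begin{thm}\label{t1}
Let $\alpha>0$, $N_1\in\N$ and $N_2,N_3\in\N\cup\{\infty\}$. A distribution $\mu$ on $\R$ of type $(N_1,N_2,N_3)$ with $\int|x|^\alpha\mu(dx)<\infty$ exists if and only if
$$N_1\le N_2\le N_3\quad\mbox{and}\quad N_1\le1+\Big\lceil\frac1{2\alpha}\Big\rceil .$$
In that case $\mu$ can be chosen on $\R_+$, and also absolutely continuous if $N_2=N_3$.
\end{thm}

The upper bound holds under a weaker assumption, and it can be improved when the local probabilities have a monotone majorant.

\begin{thm}\label{t2}
Let $\mu$ be a distribution on $\R$ with $\mu^{n*}\in\Sloc$ for some $n\in\N$.

(i) If $\mu(\{|x|>r\})=O(r^{-\alpha})$ as $r\to\infty$, where $\alpha>0$, then $\mu^{m*}\in\Sloc$ for every integer $m\ge1+1/(2\alpha)$.

(ii) If $\mu(I_x)\le h(|x|)$ on $\R$ for a nonincreasing integrable function $h$ on $\R_+$, then $\mu^{m*}\in\Sloc$ for every $m\ge2$.
\end{thm}

\begin{cor}\label{c1}
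Let $n\ge2$.

(i) Some absolutely continuous $\mu\in\Sloc$ on $\R_+$ has $\mu^{n*}\in\Sac$ and $\mu^{m*}\notin\US$ for all $m<n$.

(ii) Some absolutely continuous $\mu$ on $\R_+$ has $\mu^{n*}\in\Sac$ and $\mu^{m*}\notin\Lloc$ for all $m<n$.

(iii) If $\int|x|^{1/2}\mu(dx)<\infty$ and some convolution power of $\mu$ is in $\Sloc$, then $\mu^{2*}\in\Sloc$. No smaller exponent than $1/2$ has this property.
\end{cor}

The exponent $1/2$ comes from spectral synthesis. Whether $\mu^{m*}\in\Sloc$ depends on whether $\mu^{(m-1)*}$ annihilates the limiting oscillations of the tail of $\mu$. Once this is known, Theorem \ref{t2} follows from the synthesis theorems of Beurling \cite{b} and Pollard \cite{p}, which we reprove in the form needed. The examples rest on a quantitative form of Malliavin's theorem \cite{mal} that the powers of an element of $\ell^1(\Z)$ can generate distinct closed ideals. Kahane \cite{k} showed that the Beurling--Pollard exponent is optimal for H\"older classes. We need optimality for all powers and under the stronger condition of a finite moment. This is proved in Lemma \ref{syn}.

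Sect.\ 2 contains the proof of Proposition \ref{p1}, and Sect.\ 3 those of the theorems and the corollary. Sect.\ 4 transfers the results to convolution equivalent distributions.

\section{Proof of Proposition \ref{p1}}

For $g\in{\bf L}$, the convergence $g(x+a)/g(x)\to1$ is locally uniform in $a$ (Theorem 1.2.1 of \cite{bgt}). If $\rho\in\Lloc$, then $\rho((x,x+c])\sim c\rho(I_x)$, by subdivision for rational $c$ and by monotonicity for all $c>0$. Hence
\begin{equation}\label{vague}
\rho(x+\cdot)/\rho(I_x)\to\lambda\quad\mbox{vaguely as }x\to\infty .
\end{equation}

In the first two lemmas we assume $\rho:=\mu^{n*}\in\Sloc$ and put $g(x)=\rho(I_x)$. For a finite positive measure $\eta$, let $[\eta]=\limsup_{x\to\infty}\eta(I_x)/g(x)$. Let $\eta_A$ be the restriction of $\eta$ to $[-A,A]$, and $\eta'_A=\eta-\eta_A$.

\begin{lem}\label{eps}
We have $[\mu]<\infty$ and $\lim_{A\to\infty}\epsilon(A)=0$, where
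$$\epsilon(A):=\limsup_{x\to\infty}\frac1{g(x)}\int_{(-\infty,2x/3]}g(x-y)\mu'_A(dy).$$
\end{lem}

\begin{proof}
Choose $B\in\N$ such that $\kappa=(\mu^{(n-1)*})_B$ has mass $c>0$. From $\mu*\kappa\le\rho$ we get $c\mu(I_x)\le\rho((x-B,x+1+B])$, so $[\mu]<\infty$. For large $x$,
$$\rho^{2*}(I_x)=2\rho_A*\rho(I_x)+(\rho'_A)^{2*}(I_x),$$
and therefore $[(\rho'_A)^{2*}]=2\rho'_A(\R)$. Let $A>B$. Then $\mu'_A*\kappa\le\rho'_{A-B}$. For $x>3A$, the integral in the statement is at most
$$\rho'_A*\mu'_A(I_x)\le c^{-1}(\rho'_{A-B})^{2*}((x-B,x+1+B]).$$
Thus $\epsilon(A)\le2(2B+1)c^{-1}\rho'_{A-B}(\R)\to0$.
\end{proof}

Let $\mathcal V$ be the set of vague limits of $\mu(x_i+\cdot)/g(x_i)$ along sequences $x_i\to\infty$. Since $[\mu]<\infty$, every sequence $x_i\to\infty$ has a subsequence along which the limit exists, and $\sup_x\nu(I_x)<\infty$ for $\nu\in\mathcal V$. The use of such limits follows Watanabe \cite{w19}, who traces it to Teugels.

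\begin{lem}\label{lim}
(i) If $\mu(x_i+\cdot)/g(x_i)\to\nu$ vaguely, where $x_i\to\infty$, then $\mu^{m*}(x_i+\cdot)/g(x_i)\to m\,\nu*\mu^{(m-1)*}$ vaguely for every $m\in\N$.

(ii) For $m\in\N$, each of the conditions $\mu^{m*}\in\Sloc$ and $\mu^{m*}\in\Lloc$ is equivalent to
\begin{equation}\label{crit}
(n\nu-\lambda)*\mu^{(m-1)*}=0\quad\mbox{for all }\nu\in\mathcal V .
\end{equation}
\end{lem}

\begin{proof}
(i) If $k\ge2$ numbers have their sum in $I_x$ and $x\ge3$, the smallest is at most $2x/3$. Hence $[(\mu'_A)^{k*}]\le k\epsilon(A)[(\mu'_A)^{(k-1)*}]$ for large $A$, and so $[(\mu'_A)^{k*}]\to0$ as $A\to\infty$. Convolution with $\mu_A$ does not increase $[\,\cdot\,]$. The binomial formula now shows that, outside a compact set,
$$\mu^{m*}=m\,\mu*\mu_A^{(m-1)*}+R_A,\qquad R_A\ge0,\quad\lim_{A\to\infty}[R_A]=0.$$
The first term, shifted by $x_i$ and divided by $g(x_i)$, tends vaguely to $m\,\nu*\mu_A^{(m-1)*}$. Letting $A\to\infty$ gives (i).

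(ii) By (i) and (\ref{vague}), $n\nu*\mu^{(n-1)*}=\lambda$ for $\nu\in\mathcal V$. If $\mu^{m*}\in\Lloc$, the same two facts give $\nu*\mu^{(m-1)*}=c\lambda$ for some $c\ge0$. Convolving with $\mu^{(n-1)*}$ shows $c=1/n$, which is (\ref{crit}). Conversely, if (\ref{crit}) holds for $m$, it holds for all $j\ge m$. Then (i) gives $\mu^{j*}((x,x+c])\sim(j/n)c\,g(x)$ for $j\ge m$ and $c>0$. The cases $j=m$ and $j=2m$ show that $\mu^{m*}\in\Sloc$.
\end{proof}

\begin{lem}\label{us}
(i) A distribution $\rho\in\Sloc$ is in $\US$ if and only if, near infinity, it has a density $f$ with $f(x)\sim\rho(I_x)$.

(ii) $\Sac$ is the set of absolutely continuous members of $\US$.
\end{lem}

\begin{proof}
Put $g(x)=\rho(I_x)$.

(i) If $\rho\in\US$, the choice $c=1$ in the definition gives $p\sim g$. As $g\le1$, the distribution function of $\rho$ is Lipschitz near infinity. Its derivative, defined to be $g$ where it does not exist, is the required $f$. Conversely, if $f$ exists, then $c^{-1}\rho((x-c,x])\sim p(x):=g(x-1)$ uniformly in $c\in(0,1]$. With $U=1_{[0,1)}$ we have $p=U*\rho$ and $p*p=U^{2*}*\rho^{2*}$. The function $U^{2*}$ is continuous with compact support, and $\rho^{2*}(x+\cdot)/g(x)\to2\lambda$ vaguely. Thus $p\in\Sd$.

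(ii) The inclusion $\Sac\subset\US$ follows from locally uniform convergence in ${\bf L}$. Conversely, let $\rho\in\US$ be absolutely continuous. By (i), it has a density $f\sim g$, and
$$f*f(x)=2\int_{(-\infty,x/2]}f(x-y)\rho(dy).$$
The range $|y|\le A$ contributes $(2\rho_A(\R)+o(1))g(x)$. By Lemma \ref{eps} with $n=1$, the rest is at most $(2\epsilon(A)+o(1))g(x)$. Hence $f\in\Sd$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p1}]
Lemma \ref{us} gives (i). Lemma \ref{lim} gives (iii), and (ii) for $\Sloc$.

Suppose that $\rho=\mu^{n*}\in\US$, with density $f\sim g$ near infinity. Put $\tau_k=(\mu'_A)^{k*}*\mu_A^{(n+1-k)*}$. Then
$$\mu^{(n+1)*}-\frac{n+1}n\,\mu_A*\rho=\sum_{k=0}^{n+1}\left\{\binom{n+1}k-\frac{n+1}n\binom nk\right\}\tau_k .$$
Here $\tau_0$ has compact support and the coefficient of $\tau_1$ is zero. Let $k\ge2$. If $y_1+\dots+y_{n+1}=x\ge3nA$ and $|y_i|\le A$ for $i>k$, then one of $y_1,\dots,y_k$ is at most $2x/3$. The convolution of the other $n$ factors is dominated by $\rho$. Hence, near infinity, $\tau_k$ has a density bounded by
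$$k\int_{(-\infty,2x/3]}f(x-y)\mu'_A(dy)\le(k\epsilon(A)+o(1))g(x).$$
Also, $\mu_A*\rho$ has the density $(\mu_A(\R)+o(1))g(x)$ near infinity. Since $A$ is arbitrarily large, $\mu^{(n+1)*}$ has near infinity a density asymptotic to $\frac{n+1}ng$. We already know that $\mu^{(n+1)*}\in\Sloc$, so $\mu^{(n+1)*}\in\US$ by Lemma \ref{us}(i). The case of $\Sac$ follows from Lemma \ref{us}(ii), because convolution preserves absolute continuity.
\end{proof}

\section{Proofs of Theorems \ref{t1} and \ref{t2}}

We begin with the upper bound.

\begin{proof}[Proof of Theorem \ref{t2}]
We verify (\ref{crit}). Fix $\nu\in\mathcal V$ and $\phi\in C_c^\infty(\R)$, and put
$$s=(n\nu-\lambda)*\phi,\qquad F=\mu^{(m-1)*}*\phi .$$
It suffices to prove $s*F=0$, since $\phi$ may run through an approximate identity.

The function $s$ is bounded, and $s*\mu^{n*}=0$ by Lemma \ref{lim}. Let $Z$ be the set of real zeros of $\widehat\mu$. By Wiener's lemma, every Schwartz function $\psi$ whose transform has compact support disjoint from $Z$ lies in $\mu^{n*}*L^1(\R)$, so that $s*\psi=0$. Thus the tempered distribution $\widehat s$ is supported in $Z$.

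Take a Schwartz function $\chi$ with $\chi(0)=1$ and with $\widehat\chi$ supported in $[-1,1]$. The function $s_\delta(x)=s(x)\chi(\delta x)$ has $L^2$ norm at most $C\delta^{-1/2}$, and its transform vanishes outside $Z_\delta=Z+[-\delta,\delta]$. Dominated convergence and Plancherel's theorem give
\begin{equation}\label{bp}
|s*F(x)|=\lim_{\delta\to0}|s_\delta*F(x)|\le C\liminf_{\delta\to0}\delta^{-1/2}\|\widehat F\|_{L^2(Z_\delta)}.
\end{equation}

(i) We may assume $\alpha\le1/2$. The tail condition yields
$$|\widehat\mu(t)-\widehat\mu(t')|\le\int\min(2,2\pi|t-t'||x|)\mu(dx)\le C|t-t'|^\alpha .$$
Hence $\|\widehat F\|_{L^2(Z_\delta)}\le C\delta^{(m-1)\alpha}\|\widehat\phi\|_{L^2(Z_\delta\setminus Z)}$. This is $o(\delta^{1/2})$, because $(m-1)\alpha\ge1/2$ and $Z_\delta\setminus Z$ decreases to the empty set.

(ii) It is enough to treat $m=2$. Let $F_0$ be the restriction of $F$ to $|x|\le1$, and $F_j$ its restriction to $2^{j-1}<|x|\le2^j$. Since $|F|$ has an even integrable majorant which is nonincreasing on $\R_+$, the numbers $\beta_j=2^{j/2}\|F_j\|_{L^2}$ are summable. For a smooth function $G$ put $\omega_\delta G(t)=\sup_{|y|\le\delta}|G(t+y)-G(t)|$. We have
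$$\omega_\delta G(t)\le\int_{t-\delta}^{t+\delta}|G'|,\qquad \sup_{|y|\le\delta}|G(t+y)|^2\le|G(t)|^2+2\int_{t-\delta}^{t+\delta}|GG'|,$$
and therefore
$$\|\omega_\delta G\|_{L^2}\le2\delta\|G'\|_{L^2},\qquad\|\omega_\delta G\|_{L^2}^2\le4\|G\|_{L^2}^2+16\delta\|G\|_{L^2}\|G'\|_{L^2}.$$
For $G=\widehat F_j$ we have $\|G\|_{L^2}=2^{-j/2}\beta_j$ and $\|G'\|_{L^2}\le2\pi2^{j/2}\beta_j$. Since $\widehat F=0$ on $Z$, we have $|\widehat F|\le\sum_j\omega_\delta\widehat F_j$ on $Z_\delta$. Consequently,
$$\delta^{-1/2}\|\widehat F\|_{L^2(Z_\delta)}\le C\sum_j\beta_j\min(1,(2^j\delta)^{1/2})\to0 .$$
In both cases (\ref{bp}) gives $s*F=0$.
\end{proof}

The examples need four lemmas. Let $Q\ge32$ be a multiple of $16$, and let $D$ be the set of even integers in $[3Q/8,Q/2)$, so that $|D|=Q/16$. Put
$$K=\Big\{t=\sum_{h\ge1}d_hQ^{-h}:\ d_h\in D\Big\}.$$
This is a compact null set in $[3/8,1/2)$, and $QK\subset K+\Z$. For finite real measures, $\eta\equiv\eta'$ means that $\widehat\eta=\widehat{\eta'}$ on $K$. Let $\ell_\beta$ be the space of real sequences $a$ on $\Z$ with $\|a\|_\beta=\sum_j(1+|j|)^\beta|a_j|<\infty$. We also write $\|\widehat a\|_\beta$ for this norm.

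\begin{lem}\label{syn}
Let $k\in\Z_+$, $\alpha>0$ and $2k\alpha<1$. For a suitable $Q$ there are $b\in\ell_\alpha$ and a bounded continuous real function $\sigma$ on $\R$ such that
$$b^{k*}*\sigma\ne0,\qquad b^{(k+1)*}*\sigma=0,\qquad\eta*\sigma=0\ \mbox{ whenever }\eta\equiv0.$$
\end{lem}

\begin{proof}
Let $T$ be the probability measure on $K$ under which the digits $d_h$ are independent and uniform on $D$. For a bounded measurable $G$ on $K$ put
$$\F G(x)=\int e(-xt)G(t)T(dt),\qquad\|G\|_*=\sup_{x\in\R}|\F G(x)|.$$
Note that $\eta*\F G=\F(\widehat\eta G)$. For $k=0$ take $b=0$ and $\sigma={\rm Re}\,\F1$. From now on $k\ge1$, so $\alpha<1/2$.

\smallskip
{\it Step 1. Parameters.} Choose $\tau$ with $2k<\tau<1/\alpha$, and then $\ep\in(0,1)$ with
\begin{equation}\label{par}
\tau(\alpha+2\ep)<1,\qquad\tau(1-\ep)^2>2k .
\end{equation}
Choose $L\in\N$ with $(3/4)^L\le\ep$, and an even integer $r=2m$ with $L/r\le\ep$. Label the positive integers periodically by the $r^L$ words in $\{1,\dots,r\}^L$. Let $H_i$ be the set of integers whose word contains the letter $i$. Each $H_i$ is periodic with density in $[1/r,\ep]$. The union of $r/4$ or more of these sets has density at least $1-\ep$.

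For $d\in D$, let $\chi_d$ be the even function of period $1$ whose graph on $[0,1/2]$ is the trapezoid of height $1$ with top $[d/Q,(d+1)/Q]$ and base $[(d-1)/Q,(d+2)/Q]$. On $K$, the function $\chi_d(Q^{h-1}t)$ is the indicator of $\{d_h=d\}$. The $j$th Fourier coefficient of $\chi_d$ is real and $O(\min(Q^{-1},Qj^{-2}))$, so $\|\chi_d\|_\alpha=O(Q^{1/2})$ with an absolute constant. Fix $Q$ so large that $\|\chi_d\|_\alpha\le Q$ and $|D|\ge Q^{1-\ep}$.

For $z\in\N$ put $n_z=\lceil\tau z/\log_2Q\rceil$ and $H_{z,i}=H_i\cap[1,n_z]$. Thus $2^{\tau z}\le Q^{n_z}\le Q2^{\tau z}$. In the rest of the proof, constants depend only on the parameters fixed so far.

\smallskip
{\it Step 2. The sequence $b$.} An {\it index} is a triple $(l,z,i)$ with $1\le l\le k$, $z\in\N$ and $1\le i\le r$; we call $z$ its {\it level}. To each index and each pattern in $D^{H_{z,i}}$ attach a $\{0,1\}$-valued random variable with mean $p_z=(z+1)^{-2}$, all these variables being independent. Let $\psi^l_{z,i}(t)$ be the variable attached to the pattern $(d_h)_{h\in H_{z,i}}$ of $t\in K$. For each fixed $t$, the bits $\psi^l_{z,i}(t)$ are independent. Put
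$$u^l_z=\sum_{i=1}^r\psi^l_{z,i},\qquad f^l_J=\sum_{z=1}^J(-2)^{-z}u^l_z,\qquad f_J=\sum_{l=1}^kf^l_J .$$

Write $H=H_{z,i}$, so that $|H|\le\ep n_z+C$. On $K$, the function $\psi^l_{z,i}$ is a sum of at most $Q^{|H|}$ products $\prod_{h\in H}\chi_{d_h}(Q^{h-1}t)$. Each product has norm at most $Q^{\alpha n_z+|H|}$, because $1+|\sum_{h\in H}Q^{h-1}j_h|\le Q^{n_z}\prod_{h\in H}(1+|j_h|)$. So the sum has norm at most $C2^{\tau(\alpha+2\ep)z}$. By (\ref{par}), we obtain random sequences $b_J,b\in\ell_\alpha$ such that $\widehat{b_J}=f_J$ on $K$, $\|b_J\|_\alpha\le C$, and $\|b_J-b\|_\alpha\to0$ uniformly over the sample space.

\smallskip
{\it Step 3. A probabilistic estimate.} For a finite set $A$ of indices put
$$\Psi_A=\prod_{(l,z,i)\in A}(\psi^l_{z,i}-p_z),\qquad H(A)=\bigcup_{(l,z,i)\in A}H_{z,i}.$$
Suppose that $1\le|A|\le2kr$ and that all levels in $A$ are at most $J$. Let $G$ be a fixed function of the bits of level at most $J$ whose indices are not in $A$, with $|G|\le M$. We claim that
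\begin{equation}\label{chaos}
E\|G\Psi_A\|_*\le CJ^{kr}M|D|^{-|H(A)|/2}.
\end{equation}

Let $t'\in[3/8,1/2]$ be the truncation of $t$ after $n_J$ digits, and put $Y(x)=\int e(-xt')G\Psi_A\,dT$. The later digits are independent of the first $n_J$ under $T$, so $|\F(G\Psi_A)(x)|\le|Y(x)|$. For $0\le y\le1$, a smooth cut-off shows that $e(-yt')$ agrees on $[3/8,1/2]$ with a Fourier series whose coefficients have $\ell^1$ norm at most $C$. Since $Y$ has period $Q^{n_J}$, it follows that
$$\|G\Psi_A\|_*\le C\max\{|Y(j)|:j\in\Z,\ 0\le j<Q^{n_J}\}.$$

Condition on all variables whose indices are not in $A$. Then
$$Y(j)=\sum_{\omega\in D^{H(A)}}c_\omega\Psi_A(\omega),\qquad|c_\omega|\le M|D|^{-|H(A)|}.$$
This is a multilinear form in $|A|$ independent families of independent centered variables bounded by $1$. Distinct $\omega$ give distinct monomials. For one such family and $q\ge2$, Khinchin's inequality reads $\|\sum a_iX_i\|_{L^q}\le C\sqrt q\,(\sum|a_i|^2)^{1/2}$. Applying it to one family after another, together with Minkowski's inequality, we get
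$$\|Y(j)\|_{L^q}\le(C\sqrt q)^{|A|}M|D|^{-|H(A)|/2}.$$
Finally $E\max_j|Y(j)|\le Q^{n_J/q}\max_j\|Y(j)\|_{L^q}$, and the choice $q=J+1$ proves (\ref{chaos}).

\smallskip
{\it Step 4. A telescoping sum.} Fix $l$ and omit it for the moment. By Lagrange interpolation, there are real $c_0,\dots,c_m$ with $\sum_vc_vW(v)=W'(0)$ for all polynomials $W$ of degree at most $m$. In particular, $\sum c_v=0$ and $\sum vc_v=1$. For $0\le v\le r$ let $\pi_z(v)=1_{\{u_z=v\}}/P(u_z=v)$, and put $\theta_z=\pi_z(0)$. Then $\pi_z(v)\le Cz^{2r}$ and $\prod_z\sup\theta_z<\infty$. Define
$$\Delta_z=\sum_{v=0}^mc_v\pi_z(v),\qquad\Lambda_z=\sum_{v=0}^mc_v\pi_{z-1}(v)\pi_z(2v)\quad(z\ge2\mbox{ for }\Lambda_z),$$
$$\Gamma_1=-2\Delta_1,\qquad\Gamma_z=(-2)^{z-1}(\Lambda_z-\Delta_{z-1}\theta_z-2\theta_{z-1}\Delta_z)\quad(z\ge2).$$

For $z\ge2$, the function $\Gamma_z$ is orthogonal to all polynomials of degree at most $m$ in the $2r$ bits of levels $z-1$ and $z$. Indeed, given $u_z=v$, a product of $j$ distinct bits of level $z$ has mean $\binom vj/\binom rj$. So the conditional mean of such a polynomial, given $(u_{z-1},u_z)=(v,v')$, is a polynomial $W(v,v')$ of degree at most $m$. By the chain rule,
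$$\sum_vc_v\{W(v,2v)-W(v,0)-2W(0,v)\}=0,$$
which is the asserted orthogonality. The products $\Psi_A$ in these $2r$ bits form an orthogonal basis. Hence $\Gamma_z$ is a linear combination of those with $|A|>m$, with coefficients $O(z^C2^z)$. Each such $A$ involves more than $m/2=r/4$ values of $i$. Therefore $|H(A)|\ge(1-\ep)n_z-C$ and
\begin{equation}\label{gain}
|D|^{-|H(A)|/2}\le C2^{-\tau(1-\ep)^2z/2}.
\end{equation}

Let $\Theta_{z,J}$ be the product of the $\theta_y$ with $1\le y\le J$ and $y\notin\{z-1,z\}$. The terms containing $\Delta_z$ telescope, and
$$s_J:=\sum_{z=1}^J\Gamma_z\Theta_{z,J}=\sum_{z=2}^J(-2)^{z-1}\Lambda_z\Theta_{z,J}+(-2)^J\Delta_J\prod_{y<J}\theta_y .$$
Restore the superscript $l$. Where $\Lambda^l_z\Theta^l_{z,J}\ne0$, we have $u^l_z=2u^l_{z-1}$ and $u^l_y=0$ for all other $y\le J$, so $f^l_J=0$. Where the last term is nonzero, $f^l_J=(-2)^{-J}u^l_J$. Thus $|f^l_J|\le r2^{-J}$ wherever $s^l_J\ne0$. Moreover, for every $t\in K$,
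$$E[s^l_J]=0,\qquad E[f^l_Js^l_J]=\sum_vvc_v=1,\qquad|s^l_J|\le CJ^C2^J .$$
Put $S_J=\prod_{l=1}^ks^l_J$. Using the multinomial formula and independence in $l$, we obtain
\begin{equation}\label{nil}
|f_J^{k+1}S_J|\le CJ^C2^{-J},\qquad E[f_J^kS_J]=k!\qquad\mbox{on }K,
\end{equation}
where $f_J^k$ and $f_J^{k+1}$ now denote powers of $f_J$.

\smallskip
{\it Step 5. Convergence.} We have $S_J=\sum_{{\bf z}\in\{1,\dots,J\}^k}G_{{\bf z},J}$, where $G_{{\bf z},J}=\prod_l\Gamma^l_{z_l}\Theta^l_{z_l,J}$. Write $z^*=\max_lz_l$, so that $|G_{{\bf z},J}|\le CJ^C2^{kz^*}$. If $z^*\ge2$, expand one factor $\Gamma^l_{z_l}$ with $z_l=z^*$ as in Step 4. The other factors do not involve its $2r$ bits. So (\ref{chaos}) and (\ref{gain}) give
\begin{equation}\label{one}
E\|G_{{\bf z},J}\|_*\le CJ^C2^{-\delta z^*},\qquad\delta:=\tau(1-\ep)^2/2-k>0 .
\end{equation}
For $z^*=1$ this bound is trivial. Next, for $z^*\le J$,
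$$G_{{\bf z},J+1}-G_{{\bf z},J}=G_{{\bf z},J}\Big(\prod_l\theta^l_{J+1}-1\Big).$$
The last factor has mean zero. It is thus a combination, with bounded coefficients, of the $\Psi_A$ for nonempty sets $A$ of indices of level $J+1$. For these, $|H(A)|\ge n_{J+1}/r-C$. By (\ref{chaos}),
\begin{equation}\label{two}
E\|G_{{\bf z},J+1}-G_{{\bf z},J}\|_*\le CJ^C2^{kz^*-\delta'J},\qquad\delta':=\tau(1-\ep)/(2r).
\end{equation}
Use (\ref{two}) when $z^*\le\min(J,\delta'J/(2k))$, and (\ref{one}) for all other terms of $S_J$ and $S_{J+1}$. It follows that $E\|S_{J+1}-S_J\|_*$ decays exponentially in $J$.

Hence $\F S_J$ converges in supremum norm, almost surely and in mean, to a bounded continuous function $\sigma_0$. Since $b_J^{j*}*\F S_J=\F((f_J)^jS_J)$, Step 2 and (\ref{nil}) give
$$b^{(k+1)*}*\sigma_0=0\ \mbox{ a.s.},\qquad E[b^{k*}*\sigma_0(0)]=k!\,.$$
Fix an outcome for which the convergence holds and $b^{k*}*\sigma_0\ne0$. If $\eta\equiv0$, then $\eta*\F S_J=0$ for all $J$, so $\eta*\sigma_0=0$. As $b$ and $\eta$ are real, either the real or the imaginary part of $\sigma_0$ serves as $\sigma$.
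\end{proof}

The next lemma makes a measure positive and one-sided without changing its transform on $K$. The replacement of Fourier series by Taylor series on thin sets goes back to Kahane and Katznelson \cite{kk}.

\begin{lem}\label{pos}
Let $\beta>0$, and let $\eta$ be a finite real measure with $\int|x|^\beta|\eta|(dx)<\infty$. Then $\eta\equiv q$ for some integrable $q\ge0$ on $\R_+$ which is constant on each interval $[j,j+1)$ and has a finite moment of order $\beta$.
\end{lem}

\begin{proof}
Let $U=1_{[0,1)}$. Choose a real Schwartz function $\phi$ with $\widehat\phi$ supported in $(-1/2,1/2)$ and $\widehat\phi\,\widehat U=1$ on $K$. The sequence $a_j=\eta*\phi(j)$ is in $\ell_\beta$, and $\widehat a=\widehat\eta\,\widehat\phi$ on $K$ by Poisson summation. So $\eta\equiv a*U$. It remains to find a nonnegative $a^+\in\ell_\beta$, supported in $\Z_+$, with $a^+\equiv a$.

Let $\omega$ be a smooth even real function of period $1$ which equals $1$ on $[3/8,5/8]$ and whose support in $[0,1]$ lies in $(1/3,2/3)$. On this support $|1+e(t)|<1$. The polynomials $P_-(\zeta)=(1+\zeta)^M-1$ and $P_+=P_-^2$ have nonnegative coefficients and no constant term. The functions $w_\pm(t)=\omega(t)\{\pm1-P_\pm(e(t))\}$ have real Fourier coefficients $w_{\pm,i}$. They tend to $0$ uniformly with all derivatives as $M\to\infty$. Fix $M$ with $\sum_i|w_{\pm,i}|(1+Q|i|)^\beta\le1/2$.

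For $j\in\Z$, let $h\ge0$ be the least integer with $Q^h\ge|j|$; then $Q^h\le Q(1+|j|)$. Since $Q^hK\subset K+\Z$,
$$\pm e(jt)=e(jt)P_\pm(e(Q^ht))+e(jt)w_\pm(Q^ht)\qquad(t\in K).$$
The first term has nonnegative coefficients supported in $\Z_+$, and norm at most $C(1+|j|)^\beta$. The second has norm at most $(1+|j|)^\beta/2$. Choose the sign of $a_j$, multiply by $|a_j|$ and sum over $j$. This gives $a\equiv a'+a''$, where $a'\ge0$ is supported in $\Z_+$, $\|a'\|_\beta\le C\|a\|_\beta$ and $\|a''\|_\beta\le\|a\|_\beta/2$. Repeat with $a''$, and so on. The sum of the nonnegative parts is $a^+$.
\end{proof}

\begin{lem}\label{dom}
Let $q_0=\sum_{j\ge0}a_j1_{[j,j+1)}$, where $a\in\ell_\alpha$ is nonnegative. There is a bounded integrable $g\in{\bf L}$, zero on $(-\infty,0)$ and positive on $\R_+$, with a finite moment of order $\alpha$, such that $q_0=o(g)$, $g*g\le Cg$ and
\begin{equation}\label{mod}
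g(x)\le(1+2|x-y|)^{\alpha+3}g(y)\qquad(x,y\ge0),
\end{equation}
\begin{equation}\label{sub}
\lim_{A\to\infty}\ \sup_{x\ge2A}\frac1{g(x)}\int_A^{x/2}g(x-y)g(y)dy=0 .
\end{equation}
\end{lem}

\begin{proof}
Let $\beta=\alpha+2$. Choose an unbounded increasing concave function $R$ on $\R_+$, with $R(0)=1$ and slope at most $1$, which grows so slowly that $\sum_j(1+j)^\alpha R(j)^{\beta+2}a_j<\infty$. Let $\zeta$ be the distribution proportional to $\delta_0+\sum_jR(j)^{\beta+2}a_j\delta_j$, and put $G=\sum_{n\ge1}n^{-\alpha-3}\zeta^{n*}$. Then $G*G\le CG$. The moment of order $\alpha$ of $\zeta^{n*}$ is $O(n^{\alpha+1})$, so that of $G$ is finite.

For $s\ge1$ let $\kappa_s(x)=(1+|x|/s)^{-\beta}$. Then $\kappa_1*\kappa_s\le C\kappa_s$ uniformly in $s$. This is clear for $|x|\le s$. For $|x|>s$, splitting $\int\kappa_1(y)\kappa_s(x-y)dy$ at $|y|=|x|/2$ gives the bound $C\kappa_s(x)+Cs|x|^{-\beta}\le C\kappa_s(x)$. For $x\ge0$ define
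$$g(x)=\frac{G*\kappa_{R(x)}(x)}{R(x)^{\beta+1}}=\frac1{R(x)}\int\frac{G(dz)}{(R(x)+|x-z|)^\beta}.$$
The second expression gives $g(x)\le(1+2|x-y|/R(x))^{\beta+1}g(y)$, which implies (\ref{mod}) and $g\in{\bf L}$. It also gives $g\le R^{-1}\,G*\kappa_1$, so $g$ is bounded, integrable and has the required moment. On $[j,j+1)$ we have $g\ge C^{-1}R(j)a_j$, whence $q_0=o(g)$. Finally, $R(x)/2\le R(x-y)\le R(x)$ for $0\le y\le x/2$. So, for $x\ge2A\ge0$,
$$\int_A^{x/2}g(x-y)g(y)dy\le\frac{C\,G*G*\kappa_1*\kappa_{R(x)}(x)}{R(A)R(x)^{\beta+1}}\le\frac{Cg(x)}{R(A)} .$$
This proves (\ref{sub}) and, with $A=0$, the bound $g*g\le Cg$.
\end{proof}

The last lemma controls the second and third entries of the type.

\begin{lem}\label{xi}
Let $N_2\le N_3$ in $\N\cup\{\infty\}$. There is a positive measure $\xi$ on $\R_+$ with $\int e^{x/2}\xi(dx)<\infty$ and the following properties.

(i) For $n<N_2$, $\xi^{n*}$ has no bounded density near infinity. For $n\ge N_2$, it has near infinity a density which is $O(e^{-x/2})$.

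(ii) If $N_2=N_3$, then $\xi$ is absolutely continuous. Otherwise $\xi^{n*}$ is absolutely continuous exactly for $n\ge N_3$.
\end{lem}

\begin{proof}
Let $\gamma_s(x)=x^{s-1}e^{-x}/\Gamma(s)$, $x>0$, be the gamma density, and let $\zeta=\sum_{j\ge0}e^{-j}\delta_j$. For $s<1$, the function $\zeta*\gamma_s$ is essentially unbounded near every positive integer. So if $N_2=\infty$, we can take $\xi=\zeta*\sum_{i\ge1}2^{-i}\gamma_{1/i}$.

If $N_2<\infty$, take $\xi=\zeta*\gamma_{1/N_2}+\xi_0$, where $\xi_0=0$ if $N_2=N_3$. Otherwise let $\xi_0$ be the Riesz product $\prod_{j\ge1}(1+c_j\cos2\pi4^jx)$ on $[0,1)$. Here $2c_j=j^{-1/(2N_3-2)}$ if $N_3<\infty$, and $2c_j=1/\log(j+2)$ if $N_3=\infty$. Such a product is absolutely continuous if its coefficients are square summable, and singular otherwise (\cite{z}, Chap.\ V, Sect.\ 7). Modulo $1$, the measure $\xi_0^{n*}$ is the Riesz product with coefficients $2(c_j/2)^n$. This proves (ii).

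For an interval $I$ of length $\delta\le1$, comparison with the Fej\'er kernel gives
$$\xi_0(I)\le C\delta\sum_{|j|\le1/\delta}|\widehat{\xi_0}(j)|\le C\delta\prod_{4^j\le2/\delta}(1+c_j).$$
As $c_j\to0$, this is $O(\delta^{1-\ep})$ for every $\ep>0$. Hence $\gamma_{1/N_2}*\xi_0$ is bounded, and therefore at most $Ce^{-x/2}$. For $n\ge N_2$ we also have $\gamma_{n/N_2}\le Ce^{-x/2}$. Every term in the binomial expansion of $\xi^{n*}$ contains one of these two factors, except the compactly supported term $\xi_0^{n*}$. This proves (i) for $n\ge N_2$. For $n<N_2$, use $\xi^{n*}\ge\zeta*\gamma_{n/N_2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Necessity follows from Proposition \ref{p1}(i) and Theorem \ref{t2}(i). For sufficiency, note that the bound on $N_1$ is equivalent to $2(N_1-2)\alpha<1$. If $N_1\ge2$, take $Q$, $b$, $\sigma$ from Lemma \ref{syn} with $k=N_1-2$. If $N_1=1$, take $Q=32$, $b=0$ and $\sigma=0$. In both cases we may assume $|\sigma|\le1/4$, and for $n\in\N$
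\begin{equation}\label{order}
b^{(n-1)*}*\sigma=0\quad\mbox{if and only if}\quad n\ge N_1 .
\end{equation}
Let $q_0\equiv b$ be given by Lemma \ref{pos} with $\beta=\alpha$. Let $g$ and $\xi$ be as in Lemmas \ref{dom} and \ref{xi}. By (\ref{mod}), $g(x)\ge C^{-1}(1+x)^{-\alpha-3}$ on $\R_+$.

\smallskip
{\it Step 1. Placing $\sigma$ in the tail.} For $i\in\N$ let $\sigma_i(x)=(1-|x|/i)_+\sigma(x)$. Since $K$ is a compact null set, there are real Schwartz functions $w_i$ with $\widehat{w_i}=1$ on $K$ and with $\|\widehat{w_i}\|_{L^1}$ so small that $|\sigma_i*w_i|\le2^{-i-3}$. The function $v_i=\sigma_i-\sigma_i*w_i$ decays faster than any power, and $v_i\equiv0$. Choose $x_1>1$ and $x_i>x_{i-1}+3i$ so large that
$$\sup_{x\ge0}\Big|\frac{g(x_i)}{g(x)}-1\Big|\,|v_i(x-x_i)|\le2^{-i-3},\qquad\int_{-\infty}^0(1+|x|)^{\alpha+3}|v_i(x-x_i)|dx\le2^{-i}.$$
The first inequality can be met because $g\in{\bf L}$ and (\ref{mod}) holds. Put
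$$V(x)=\sum_ig(x_i)v_i(x-x_i),\qquad v(x)=\sum_i\sigma_i(x-x_i).$$
The terms of $v$ have disjoint supports, so $|v|\le1/4$. On $\R_+$, the $i$th term of $V/g-v$ is at most $2^{-i-2}$ in modulus and tends to $0$ at infinity. Hence $|V|\le g/2$ on $\R_+$ and $V=g\,(v+o(1))$. The same bounds show that the series for $V$ converges absolutely in $L^1(\R)$, so $V\equiv0$.

Let $i=i(x)$ be the index of an interval $[x_i-i,x_i+i]$ nearest to $x$. For fixed $y$ and large $x$, we have $v(x-y)=\sigma_i(x-x_i-y)$. This differs by at most $|y|/i$ from $(1-|x-x_i|/i)_+\sigma(x-x_i-y)$. By dominated convergence, every finite measure $\eta$ satisfies
\begin{equation}\label{win}
\eta*v(x)=(1-|x-x_i|/i)_+\,\eta*\sigma(x-x_i)+o(1)\qquad(x\to\infty).
\end{equation}

\smallskip
{\it Step 2. The distribution.} Lemma \ref{pos} with $\beta=\alpha+3$ gives nonnegative step functions
$$q_1\equiv-\delta_0,\qquad q_2\equiv V1_{(-\infty,0)}-\xi .$$
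Both are $o(x^{-\alpha-3})$, and hence $o(g)$. Define
$$q=q_0+g+g*q_1+V1_{\R_+}+q_2,\qquad\mu=M^{-1}(q+\xi),$$
where $M$ is the total mass of $q+\xi$. Since $q\ge g/2$, $\mu$ is a distribution on $\R_+$. It has a finite moment of order $\alpha$, and it is absolutely continuous if $N_2=N_3$. Because $g+g*q_1\equiv0$ and $V\equiv0$, we have $M\mu\equiv b$. Consequently,
\begin{equation}\label{same}
\mu^{(n-1)*}*\sigma=M^{1-n}\,b^{(n-1)*}*\sigma .
\end{equation}

\smallskip
{\it Step 3. The type.} Say that a function $F$ has {\it profile} $\Phi$, where $\Phi$ is bounded and measurable on $\R$, if $|F|\le Cg$ and $F=g\,(\Phi+o(1))$ at infinity. If $F$, $F'$ have profiles $\Phi$, $\Phi'$, then $F*F'$ has profile $F*\Phi'+F'*\Phi$. To see this, split the convolution integral at $A$ and $x-A$, use $g\in{\bf L}$ on the outer parts and (\ref{sub}) on the middle part, and let $A\to\infty$. Also, $\xi*F$ has profile $\xi*\Phi$, by (\ref{mod}) and dominated convergence.

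Thus $q$ has profile $c+v$, where $c=1+\int q_1$. The binomial formula gives $\mu^{n*}=M^{-n}\xi^{n*}+F_n$, where the function $F_n$ has profile
$$nM^{-1}(c+\mu^{(n-1)*}*v).$$
The tail of $\xi^{n*}$ is exponentially small, and hence $o(g)$.

If $n\ge N_1$, then (\ref{order})--(\ref{same}) give $F_n\sim ncM^{-1}g$. Applying this to $n$ and $2n$, we get $\mu^{n*}\in\Sloc$. If $n<N_1$, then (\ref{win}) shows that $\mu^{n*}(x_i+\cdot)/g(x_i)$ tends vaguely to the measure with density $nM^{-1}(c+\mu^{(n-1)*}*\sigma)$. The continuous function $\mu^{(n-1)*}*\sigma$ is nonzero and is annihilated by the distribution $\mu^{(N_1-n)*}$, so it is not constant. By (\ref{vague}), $\mu^{n*}\notin\Lloc$. Therefore $N_1(\mu)=N_1$.

Finally, Lemmas \ref{us}(i) and \ref{xi}(i) give $N_2(\mu)=N_2$, and Lemmas \ref{us}(ii) and \ref{xi}(ii) give $N_3(\mu)=N_3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
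For (i), take the type $(1,n,n)$. For (ii), take the type $(n,n,n)$ with $\alpha$ small, and use Proposition \ref{p1}(iii). The first part of (iii) is Theorem \ref{t2}(i). For the second, the type $(3,3,3)$ is available whenever $\alpha<1/2$.
\end{proof}

\section{A remark on convolution equivalent distributions}

Write $\overline\rho(x)=\rho((x,\infty))$ and $M_\gamma(\rho)=\int e^{\gamma x}\rho(dx)$.

\begin{defn}
For $\gamma\ge0$, the class $\mathcal S(\gamma)$ consists of the distributions $\rho$ on $\R$ with $e^{\gamma x}\overline\rho(x)\in{\bf L}$, $M_\gamma(\rho)<\infty$ and $\overline{\rho^{2*}}(x)\sim2M_\gamma(\rho)\overline\rho(x)$.
\end{defn}

Embrechts et al.\ \cite{egv} proved that convolution roots of one-sided distributions in $\mathcal S(0)$ stay in $\mathcal S(0)$. Embrechts and Goldie \cite{eg} conjectured the same for $\gamma>0$. Watanabe \cite{w19} refuted this by a distribution $\rho\notin\mathcal S(\gamma)$ with $\rho^{2*}\in\mathcal S(\gamma)$, whose tail has order $x^{-2}e^{-\gamma x}$. We can now say exactly how far the conjecture fails. In particular, for tails of that order the failure never goes beyond the first power.

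If $M_\gamma(\rho)<\infty$, put $\rho_{\langle\gamma\rangle}(dx)=e^{\gamma x}\rho(dx)/M_\gamma(\rho)$. This operation commutes with convolution.

\begin{lem}[Theorem 2.1 of \cite{wy10}]\label{tilt}
Let $\gamma>0$ and $M_\gamma(\rho)<\infty$. Then $\rho\in\mathcal S(\gamma)$ if and only if $\rho_{\langle\gamma\rangle}\in\Sloc$.
\end{lem}

\begin{prop}
Let $\gamma>0$ and $\alpha>0$.

(i) As $\rho$ ranges over the distributions on $\R$ with $\int_0^\infty x^\alpha e^{\gamma x}\rho(dx)<\infty$, the nonempty sets $\{n\in\N:\rho^{n*}\in\mathcal S(\gamma)\}$ are exactly the sets $\{N,N+1,\dots\}$ with $1\le N\le1+\lceil1/(2\alpha)\rceil$. Each is realized by an absolutely continuous distribution on $\R_+$.

(ii) If $\rho^{n*}\in\mathcal S(\gamma)$ for some $n$, and $e^{\gamma x}\overline\rho(x)$ has a nonincreasing integrable majorant on $\R_+$, then $\rho^{2*}\in\mathcal S(\gamma)$.
\end{prop}

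\begin{proof}
Put $\mu=\rho_{\langle\gamma\rangle}$. By Lemma \ref{tilt}, $\rho^{n*}\in\mathcal S(\gamma)$ if and only if $\mu^{n*}\in\Sloc$. The left tail of $\mu$ is exponentially small, so the condition in (i) says that $\int|x|^\alpha\mu(dx)<\infty$. Every distribution $\mu$ on $\R_+$ arises in this way, from $\rho=\mu_{\langle-\gamma\rangle}$. Thus (i) follows from Proposition \ref{p1} and Theorem \ref{t1}. Since $\mu(I_x)\le Ce^{\gamma x}\overline\rho(x)$ on $\R$, assertion (ii) follows from Theorem \ref{t2}(ii).
\end{proof}

\end{document}
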